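\documentclass{amsart}
\usepackage{amsthm, amssymb, amsmath}
\title[Integral string homology]{Integral string homology of spheres and projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}

\begin{document}

\begin{abstract}
We compute the integral $S^1$-equivariant cohomology ring of the free loop space of every sphere and projective space of dimension at least two, and hence the string homology of these manifolds with arbitrary coefficients. The method also gives a presentation of this ring for odd-dimensional spherical space forms. For $\C P^n$ it determines the mod $p$ products and Steenrod operations, answering a question of B\"okstedt and Ottosen.
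\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed manifold, and let the circle group $\T$ rotate the loops in $LM$. The homology of the Borel construction $LM_{h\T}$ is the \emph{string homology} of $M$. It carries the Lie bracket of Chas and Sullivan \cite{cs}. Westerland \cite{w} studied its mod $2$ Poincar\'e series for spheres and projective spaces. B\"okstedt and Ottosen \cite{bo} computed $H^*_\T(L\C P^n;\F_p)$ as a module over $H^*(B\T;\F_p)$ for every prime $p$, and asked for the product structure, the cohomology operations and the higher torsion.

Here we compute the integral cohomology ring $H^*_\T(LM)$ for all compact symmetric spaces of rank one and dimension at least two. The string homology can be read off from it: $H_i^\T(LM)$ is the sum of the free part of $H^i_\T(LM)$ and the torsion of $H^{i+1}_\T(LM)$.

The method rests on one observation. If a loop in a sphere is multiplied by a probability measure supported on $k$ points of the circle, then $k$ consecutive Fourier coefficients of the product cannot all vanish. Such measures form a sphere themselves, and it follows that a certain Euler class is canonically divisible by $k!\,u^k$, where $u$ generates $H^2(B\T)$. The quotients turn out to generate the equivariant cohomology of the loop space.

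Coefficients are integers unless others are shown. Put $R=H^*(B\T)=\Z[u]$, and let $\Sigma^a$ raise degrees by $a$. We write $L_0\R P^r$ and $L_1\R P^r$ for the spaces of contractible and non-contractible loops. Throughout, $N\geq 2$ and $n\geq 1$.

\begin{theorem}\label{mainthm}
The following are isomorphisms of graded $R$-modules in (1)--(4), and of graded groups in (5).
\begin{enumerate}
\item Let $M$ be simply connected with $H^*(M)=\Z[x]/(x^N)$, where $d=|x|$ is even. This includes $S^d$, $\C P^{N-1}$, $\mathbb{H}P^{N-1}$ and $\mathbb{O}P^2$. With $a_m=dm-1-2\lfloor (m-1)/N\rfloor$,
$$H^*_\T(LM)\cong R\ \oplus\bigoplus_{m\geq1,\ N\nmid m}\Sigma^{a_m}R/(mu)\ \oplus\bigoplus_{m\geq 1,\ N\mid m}\Sigma^{a_m}R/(N).$$
\item $\displaystyle H^*_\T(LS^{2N-1})\cong\bigoplus_{k\geq0}\Sigma^{2k(N-1)}R/(ku)$.
\item $\displaystyle H^*_\T(L_0\R P^{2N-1})\cong\bigoplus_{k\geq0}\Sigma^{2k(N-1)}\Big(R/(2ku)\oplus\bigoplus_{i=1}^{N-1}\Sigma^{2i}R/(2)\Big)$.
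\item $\displaystyle H^*_\T(L_0\R P^{2n})\cong R\oplus\bigoplus_{l\geq0}\bigoplus_{i=1}^n\Sigma^{l(4n-2)+2i}\Big(R/(2)\oplus\Sigma^{2n-2}R/(2)\Big)$.
\item Let $r\geq2$. Put $s=r-1$ for $r$ odd and $s=2r-2$ for $r$ even, and let $k'$ be the odd part of $k$. Then
$$H^*_\T(L_1\R P^r)\cong R\oplus\bigoplus_{k\geq1}\Sigma^{ks}R/(k'u).$$
\end{enumerate}
\end{theorem}

To describe the products, let $x$ and $v$ have degree $2$. Let $D_N\subset\Q[x,u^{\pm1}]$ be the $\Z[x,u]$-span of
$$\gamma_k=\frac{1}{k!\,u^k}\prod_{j=0}^{k-1}(x+ju)^N,\qquad k\geq0,$$
and let $\Theta_n\subset\Q[x,v^{\pm1}]$ be the $\Z[x,v]$-span of
$$\theta_{2l}=\frac{1}{8^l\,l!\,v^l}\prod_{j=1}^{l}\big(x^2-(2j-1)^2v^2\big)^n,\qquad \theta_{2l+1}=\frac{(x+(2l+1)v)^n}{2}\,\theta_{2l},\qquad l\geq0.$$
We will see that both are subrings. Write $\Gamma[t]$ for the divided power algebra with basis $t^{[l]}$.

\begin{theorem}\label{ringthm}
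The $R$-algebra structures are as follows.
\begin{enumerate}
\item In Theorem \ref{mainthm}(1), the summands with $m\geq1$ form an ideal of square zero.
\item The equivariant cohomology rings of $LS^{2N-1}$, $L_0\R P^{2N-1}$ and $L_1\R P^{2N-1}$ are $D_N/(x)$, $D_N/(2x)$ and $D_N/(2x-u)$, respectively.
\item $H^*_\T(L_1\R P^{2n})\cong\Theta_n/(x)$, with $u=2v$.
\item $H^*_\T(L_0\R P^{2n})\cong R\oplus I$, where the ideal $I$ is the $\F_2[u]$-span of the elements $x^it^{[l]}$ and $u^{-1}x^{n+i}t^{[l]}$ ($1\leq i\leq n$, $l\geq0$) of the ring
$$\F_2[u^{\pm1},x]/\big(x^{n+1}(x+u)^n\big)\otimes\Gamma[t],\qquad |t|=4n-2.$$
\end{enumerate}
\end{theorem}

Theorem \ref{spaceformthm} extends part (2) to all odd-dimensional spherical space forms of dimension at least three. The next result, together with Theorem \ref{mainthm}(1), answers the question of B\"okstedt and Ottosen. Let $\tau$ be the substitution $x\mapsto x+u$. Let $\cP$ be the total reduced power, which for $p=2$ means $\sum_i Sq^{2i}$.

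\begin{theorem}\label{cpthm}
For $M=\C P^{N-1}$ and any prime $p$ there is an exact sequence
$$0\to H^{\rm even}_\T(LM;\F_p)\to D_N/p\xrightarrow{\ \tau-1\ }D_N/p\xrightarrow{\ \delta\ }H^{\rm odd}_\T(LM;\F_p)\to0,$$
in which $\delta$ raises degree by one.
\begin{enumerate}
\item The first map is a ring homomorphism, $\delta(f)g=\delta(fg)$ for even $g$, and the product of two odd classes is zero.
\item All the maps commute with $\cP$. On $D_N/p$ it is given by $\cP(x)=x+x^p$, $\cP(u)=u+u^p$ and
$$\cP(\gamma_k)=\gamma_k\,(1+u^{p-1})^{\lfloor k/p\rfloor-k}\prod_{j=0}^{k-1}\big(1+(x+ju)^{p-1}\big)^N.$$
\item The Bockstein vanishes on odd classes. It sends the even class represented by $f\in D_N$ to $\pm\delta\big((\tau f-f)/p\big)$.
\end{enumerate}
\end{theorem}

Corollary \ref{evencor} gives a basis and a multiplication table for the even part.

Modulo $2$, Theorem \ref{mainthm} recovers the series of \cite{w} for spheres and for the projective spaces $KP^{2n+1}$. For $KP^{2n}$ it corrects the series in the February 2006 preprint of \cite{w}, which contains a term of degree $-1$. The additive answer for spheres also follows from the splitting of Carlsson and Cohen \cite{cc}; see also Tabing \cite{tab}, who finds the orders of the torsion groups and the string bracket. The mod $2$ series of $L_1\R P^{2N-1}$ is due to Xiao and Long \cite{xl}. Theorem \ref{mainthm}(1) is a short deduction from Jones' theorem \cite{jones} and a known Hochschild homology computation \cite{bach,speirs}. The main work lies in the real projective spaces, the ring structures and the operations. Our use of restriction to orbits follows the ideas of \cite{gkm,hhh}. For recent work on the non-equivariant Batalin--Vilkovisky algebras of these spaces and on mod $2$ cohomology equivariant under reflections, see \cite{cos} and \cite{cdz}. We do not compute the string bracket, and we determine the full Steenrod action only for complex projective spaces.

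Section \ref{eulersection} constructs the divided Euler classes. Section \ref{oddsection} applies them to odd spheres and their quotients, and section \ref{evensection} to $\R P^{2n}$. Section \ref{connessection} treats the manifolds of Theorem \ref{mainthm}(1), and section \ref{cpsection} proves Theorem \ref{cpthm}.

\section{Divided Euler classes}\label{eulersection}

We regard $\T$ as the unit circle in $\C$, acting on loops by $(\zeta f)(z)=f(\zeta z)$. Let $\C(j)$ be the representation of weight $j$, with first Chern class $ju$. For a representation $U$, write $S(U)$ for its unit sphere and $e(U)$ for its Euler class. The Euler class of $W_k=\C(1)\oplus\dots\oplus\C(k)$ is $k!\,u^k$.

Let $\cM_k$ be the compact space of probability measures on $\T$ supported on at most $k$ points, with action $\zeta\delta_z=\delta_{\zeta^{-1}z}$. The Fourier coefficient $\hat\mu(j)=\int z^{-j}\,d\mu$ is an equivariant map to $\C(j)$. The following is classical; compare \cite{kk}.

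\begin{lemma}\label{measurelemma}
$\cM_k$ is equivariantly homeomorphic to $S(W_k)$.
\end{lemma}

\begin{proof}
The vector $(\hat\mu(1),\dots,\hat\mu(k))$ is nonzero for $\mu\in\cM_k$. Otherwise $\int|q|^2d\mu=\sum|q_j|^2$ for every polynomial $q=\sum q_jz^j$ of degree at most $k$, which fails for a nonzero $q$ vanishing on the support. By Carath\'eodory's theorem \cite[\S4.1]{gs}, each nonzero vector of $\C^k$ equals $(\hat\mu(1),\dots,\hat\mu(k))$ for exactly one positive measure $\mu$ supported on at most $k$ points. Normalizing the vector therefore gives a continuous equivariant bijection $\cM_k\to S(W_k)$ of compact Hausdorff spaces.
\end{proof}

By Vandermonde's determinant, a nonzero complex measure supported on at most $k$ points cannot have $k$ consecutive vanishing Fourier coefficients. This will supply the maps $s$ in the next lemma.

\begin{lemma}\label{divisionlemma}
Let $G$ be a compact Lie group, $X$ a $G$-space, $W$ a complex representation and $U$ a real one. An equivariant map $s:X\times S(W)\to U\setminus\{0\}$ determines a class $\gamma(s)\in H_G^{\dim U-\dim W}(X)$, natural in $X$ and $G$. The coefficients are $\Z$ if $U$ is complex, and $\F_2$ in general. It has these properties.
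\begin{enumerate}
\item $e(W)\gamma(s)=e(U)$.
\item If $U=U'\oplus U''$ and $s=(s',0)$, then $\gamma(s)=e(U'')\gamma(s')$.
\item $Sq^1\gamma(s)=w_1(U)\gamma(s)$. If $U$ is complex, then $\cP(\gamma(s))\,q(W)=\gamma(s)\,q(U)$ modulo $p$, where $q$ is the multiplicative characteristic class equal to $1+c_1^{p-1}$ on lines.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $s$ radially to a map of pairs $X\times(D(W),S(W))\to(U,U\setminus\{0\})$, where $D(W)$ is the unit disc. Define $\gamma(s)$ by requiring that the Thom class of $U$ pull back to $\gamma(s)$ times the Thom class of $W$. Restriction to $X\times\{0\}$ gives (1). Part (2) is the multiplicativity of Thom classes. Part (3) follows by applying the operations to the defining equation.
\end{proof}

We will compute with a large group and then pass to subgroups.

\begin{lemma}\label{basechangelemma}
Let $K$ be a product of unitary groups, $G$ a closed subgroup, and $X$ a $K$-space of finite type. Suppose that $H^*_K(X)$ is the cokernel of an injection of free $H^*(BK)$-modules which remains injective after tensoring with $H^*(BG)$. Then
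$$H^*(BG)\otimes_{H^*(BK)}H^*_K(X)\longrightarrow H^*_G(X)$$
is an isomorphism of rings.
\end{lemma}

\begin{proof}
The space $X_{hG}$ is the pullback of $X_{hK}$ along $BG\to BK$, and $BK$ is simply connected. The hypothesis says that the Eilenberg--Moore spectral sequence is concentrated in ${\rm Tor}_0$.
\end{proof}

\section{Odd spheres and their quotients}\label{oddsection}

Let $V=\C^N$, $S=S(V)$ and $K=U(N)\times\T$. Put $\Lambda=H^*(BK)=\Z[c_1,\dots,c_N,u]$ and
$$e_j=e(V\otimes\C(j))=c_N+c_{N-1}ju+\dots+(ju)^N.$$
The formula $s(f,\mu)=\big(\widehat{f\mu}(0),\dots,\widehat{f\mu}(k-1)\big)$ defines a nowhere vanishing $K$-map from $LS\times\cM_k$ to $\bigoplus_{j=0}^{k-1}V\otimes\C(j)$. Lemmas \ref{measurelemma} and \ref{divisionlemma} give classes $\gamma_k$ of degree $2k(N-1)$ in $\cD=H^*_K(LS)$, with $\gamma_0=1$ and
\begin{equation}\label{gammaeq}
k!\,u^k\gamma_k=e_0e_1\cdots e_{k-1}.
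\end{equation}

\begin{proposition}\label{universalprop}
As a $\Lambda$-module, $\cD$ is generated by the $\gamma_k$, with defining relations
$$e_k\gamma_k=(k+1)u\,\gamma_{k+1},\qquad k\geq0.$$
\end{proposition}

\begin{proof}
Evaluation at $1$ gives a fibration $\Omega S\to LS_{hU(N)}\to BU(N-1)$. The fibre has cohomology $\Gamma[t]$ with $|t|=2N-2$. Its Serre spectral sequence lies in even degrees and collapses, and then so does that of $LS_{hU(N)}\to LS_{hK}\to B\T$. Hence $\cD$ is free over $\Lambda'=\Z[c_1,\dots,c_{N-1},u]$, on any classes that restrict to a basis of $\Gamma[t]$. In particular we may cancel $k!\,u^k$ in \eqref{gammaeq}, and the stated relations hold.

Write $e_k-e_0=ug_k$ with $g_k\in\Lambda'$ of degree $2N-2$. Then $(k+1)\gamma_{k+1}=(\gamma_1+g_k)\gamma_k$. So if $\gamma_1$ restricts to $ct$ on the fibre, $\gamma_k$ restricts to $c^kt^{[k]}$.

Suppose that a prime $p$ divides $c$. Then $\gamma_1\equiv f$ modulo $p\cD$ for some $f\in\Lambda'$. The loops $z\mapsto z^ja$, with $a\in S$, form a $K$-orbit whose equivariant cohomology is $\Lambda/(e_j)\cong\Lambda'$. On it $\gamma_1$ restricts to $-g_j$. Taking $j=0$ and $j=1$ gives $g_0\equiv g_1$ modulo $p$. This is false, since $g_0=0$ and $g_1=c_{N-1}+\dots+u^{N-1}$.

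Thus $c=\pm1$, and the $\gamma_k$ are a $\Lambda'$-basis. The relations express $c_N\gamma_k$ in this basis, so they are defining relations.
\end{proof}

For a closed subgroup $G\subset K$, the hypothesis of Lemma \ref{basechangelemma} concerns the map
\begin{equation}\label{partialeq}
(b_k)_{k\geq0}\longmapsto(e_kb_k-ku\,b_{k-1})_{k\geq0}
\end{equation}
on finitely supported sequences in $H^*(BG)$. If $H^*(BG)$ has no $\Z[u]$-torsion, the last nonzero term shows that this map is injective. This applies to $K$ itself and to $S^1\times\T$, where $S^1\subset U(N)$ is the group of scalars and $H^*(BS^1)=\Z[x]$.

\begin{corollary}\label{dcor}
$H^*_{S^1\times\T}(LS)\cong D_N$ as a ring, and the elements $x^i\gamma_k$ with $0\leq i<N$ are an $R$-basis.
\end{corollary}

\begin{proof}
Here $e_j=(x+ju)^N$, so by the relations the $x^i\gamma_k$ span over $R$. The functions $\gamma_k$ of the introduction satisfy the same relations, and the functions $x^i\gamma_k$ have distinct degrees in $x$. So the evident module map to $D_N$ is an isomorphism. It is multiplicative by \eqref{gammaeq}, as there is no $R$-torsion.
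\end{proof}

The identity
\begin{equation}\label{taueq}
\tau\gamma_k-\gamma_k=\frac{(x+ku)^N-x^N}{ku}\,\tau\gamma_{k-1}
\end{equation}
shows by induction that $\tau$ preserves $D_N$. Since $\tau-1$ is locally nilpotent, $\tau$ is an automorphism.

Now let $\pi\subset U(N)$ be a finite group acting freely on $S$, and let $M=S/\pi$. Every spherical space form of dimension $2N-1$ arises in this way \cite{wolf}. The components $L_gM$ of $LM$ are indexed by the conjugacy classes of elements $g\in\pi$. Let $Z$ be the centralizer of $g$. Choose a Hermitian matrix $A$ commuting with $Z$ such that $g=\exp(2\pi iA)$, and put
$$G_g=\big\{\big(h\exp(2\pi i\lambda A),\,e^{2\pi i\lambda}\big):h\in Z,\ \lambda\in\R\big\}\subset K.$$
This is a closed subgroup, with $G_g/Z=\T$.

\begin{theorem}\label{spaceformthm}
As a ring, $H^*_\T(L_gM)\cong H^*(BG_g)\otimes_\Lambda\cD$. It is generated over $H^*(BG_g)$ by the $\gamma_k$, with defining relations $e_k\gamma_k=(k+1)u\gamma_{k+1}$. If $\pi$ is the group of scalar $q$-th roots of unity and $g=e^{2\pi ia/q}$, this ring is $D_N/(qx-au)$.
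\end{theorem}

\begin{proof}
Send $f\in LS$ to the image in $M$ of the path $\lambda\mapsto\exp(2\pi i\lambda A)f(e^{2\pi i\lambda})$. This identifies $LS/Z$ with $L_gM$, equivariantly for $G_g/Z=\T$. As $Z$ acts freely, $H^*_\T(L_gM)=H^*_{G_g}(LS)$. It remains to see that \eqref{partialeq} is injective over $H^*(BG_g)$.

Since $Z$ acts freely on $S$, multiplication by $c_N$ is injective on $H^{>0}(BZ)$, by the Gysin sequence. Also the Sylow subgroups of $Z$ are cyclic or generalized quaternion \cite[XII.11]{ce}, so $H^{\rm odd}(BZ)=0$. Hence the Serre spectral sequence of $BZ\to BG_g\to B\T$ collapses, $u$ is not a zero divisor in $H^*(BG_g)$, and $H^*(BG_g)/(u)=H^*(BZ)$.

Let $(b_k)$ be a nonzero homogeneous element of the kernel. Since $H^*(BG_g;\Q)=\Q[u]$, every $b_k$ is a torsion element. The first nonzero term satisfies $e_kb_k=0$. Write it as $u^jb$ with $b\notin(u)$, so that $e_kb=0$. The image of $b$ in $H^*(BZ)$ is a nonzero torsion class, and so has positive degree. But it is killed by the image $c_N$ of $e_k$, a contradiction.

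In the last case, take $A=a/q$. Then $G_g=\{(z,w)\in S^1\times\T:z^q=w^a\}$, and $H^*(BG_g)=\Z[x,u]/(qx-au)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{ringthm} for $S^{2N-1}$ and $\R P^{2N-1}$]
Theorem \ref{ringthm}(2) is the case $q\leq2$ of Theorem \ref{spaceformthm}.

The ideal $qxD_N$ is the $R$-span of the $qx^i\gamma_k$ with $1\leq i\leq N$. Modulo those with $i<N$,
$$qx^N\gamma_k\equiv q(k+1)u\gamma_{k+1}-q(ku)^N\gamma_k.$$
By induction on $k$, the ideal is therefore spanned by the $qku\gamma_k$ and the $qx^i\gamma_k$ with $1\leq i<N$. Taking $q=1,2$ proves Theorem \ref{mainthm}(2) and (3).

The module $D_N/(2x-u)$ is generated over $\Z[x]$ by the $\gamma_k$, with relations
\begin{equation}\label{twistedeq}
(2k+1)^Nx^N\gamma_k=2(k+1)x\,\gamma_{k+1}.
\end{equation}
Modulo $2$ these become the linearly independent relations $x^N\gamma_k=0$. So there is no $2$-torsion. The operator $\sum_j\binom{1/2}{j}(\tau-1)^j$ is the substitution $x\mapsto x+u/2$. It is an automorphism of $D_N[\frac12]$ taking $2x-u$ to $2x$. So after inverting $2$ the module is isomorphic to $D_N/(x)$. This proves Theorem \ref{mainthm}(5) for odd $r$.
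\end{proof}

\section{Even-dimensional real projective spaces}\label{evensection}

In this section $S=S(\R\oplus\C^n)$. The torus $T=(S^1)^n$ acts on $\C^n$, and $H^*(BT)=\Z[\bx]=\Z[x_1,\dots,x_n]$. Let $O_{i,j}$ be the orbit of loops $z\mapsto z^ja$, where $a$ is a unit vector in the $i$-th coordinate line of $\C^n$.

\subsection{Non-contractible loops}

Let $L^-\subset LS$ be the space of loops with $f(-z)=-f(z)$. The subgroup $\{\pm1\}\subset\T$ acts freely on $L^-$, with quotient $L_1\R P^{2n}$. In this subsection we write $v$ for the generator of $H^2(B\T)$. Thus $H^*_\T(L^-)$ is the string cohomology of $L_1\R P^{2n}$, with $u=2v$. Put $e_j=\prod_i(x_i+jv)$ and $\cH=H^*_{T\times\T}(L^-)$.

By Lemma \ref{measurelemma}, the probability measures invariant under $z\mapsto -z$ and supported on at most $k$ antipodal pairs form the sphere of $\C(2)\oplus\C(4)\oplus\dots\oplus\C(2k)$. For such a measure $\mu$ and $f\in L^-$, the coefficients $\widehat{f\mu}(j)$ cannot vanish for $k$ consecutive odd $j$, because $z^{-1}f(z)$ is a function of $z^2$.

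Let $j_0,j_1,\dots$ be the sequence $1,-1,3,-3,\dots$. Record the coefficients of the $\C^n$-component of $f\mu$ at $j_0,\dots,j_{k-1}$, and those of the $\R$-component at $1,3,\dots,2\lceil k/2\rceil-1$. The latter determine the coefficients at the negatives of these integers. We thus get a nowhere vanishing map to a complex representation. Lemma \ref{divisionlemma} gives $\theta_k\in\cH$ with $\theta_0=1$ and
\begin{equation}\label{thetaeq}
2^kk!\,v^k\,\theta_k=1\cdot3\cdots(2\lceil k/2\rceil-1)\,v^{\lceil k/2\rceil}\,e_{j_0}\cdots e_{j_{k-1}}.
\end{equation}

\begin{proposition}\label{thetaprop}
As a $\Z[\bx,v]$-module, $\cH$ is generated by the $\theta_k$, with defining relations
$$e_{2l+1}\theta_{2l}=2\theta_{2l+1},\qquad e_{-2l-1}\theta_{2l+1}=4(l+1)v\,\theta_{2l+2},\qquad l\geq0.$$
\end{proposition}

\begin{proof}
Put $e=x_1\cdots x_n$. The ring $H^*_T(S)$ is free over $\Z[\bx]$ on $1$ and the class $w$ that restricts to $e$ at one pole and to $0$ at the other. Restriction to the poles is injective, integrally and modulo every prime. Hence $w^2=ew$, the antipodal map sends $w$ to $e-w$, and $2w-e$ is not a zero divisor, integrally or modulo any prime. So the ring $B=H^*_T(S)/(2w-e)$ is torsion-free. As a $\Z[\bx]$-module it has generators $1,w$ and defining relations $2w=e$, $ew=0$.

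Consider the Serre spectral sequence of the evaluation map $L^-_{hT}\to S_{hT}$. The fibre $\Omega S^{2n}$ has cohomology $\Z[\sigma]/(\sigma^2)\otimes\Gamma[t]$, where $|\sigma|=2n-1$ and $|t|=4n-2$. This fibration is pulled back from the path fibration over $(S\times S)_{hT}$ along $a\mapsto(a,-a)$. In the path fibration $\sigma$ transgresses to $\pm(w\otimes1-1\otimes w)$. So $d_{2n}(\sigma t^{[l]})=\pm(2w-e)t^{[l]}$. Thus $d_{2n}$ is injective on these rows, and $d_{2n}^2=0$ forces $d_{2n}t^{[l]}=0$. It follows that $E_{2n+1}=B\otimes\Gamma[t]$, which lies in even degrees.

Therefore $H^*_T(L^-)$ is free over $B$ on any classes that restrict to the $\pm t^{[l]}$. As it is even and torsion-free, $\cH$ is free over $\Z[v]$ and $\cH/v=H^*_T(L^-)$. The stated relations now follow from \eqref{thetaeq}. Since $e_je_{-j}-e_1e_{-1}$ is divisible by $v^2$ in $\Z[\bx,v]$, they imply
$$\theta_{2l+1}=w\,\theta_{2l},\qquad (l+1)\theta_{2l+2}=\theta_2\theta_{2l}\qquad\text{in }\cH/v.$$
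So if $\theta_2$ restricts to $ct$ on the fibre, $\theta_{2l}$ restricts to $c^lt^{[l]}$.

Suppose that a prime $p$ divides $c$. Then $\theta_2\equiv f_0+f_1\theta_1$ modulo $p\cH$, with $f_0,f_1\in\Z[\bx,v]$ homogeneous. For odd $j$ the orbit $O_{i,j}$ lies in $L^-$ and has cohomology $\Z[\bx,v]/(x_i+jv)$. The restrictions of the $\theta_k$ to it are determined by \eqref{thetaeq}.

On $O_{i,1}$ both $\theta_1$ and $\theta_2$ vanish. So modulo $p$ the polynomial $f_0$ is divisible by every $x_i+v$, hence by $e_1=2\theta_1$. After changing $f_1$ we may assume that $f_0=0$. On $O_{i,-1}$ we have $\theta_2=0$ and $\theta_1=v\prod_{i'\neq i}(x_{i'}+v)$. So modulo $p$ the polynomial $f_1$ is divisible by $e_{-1}$. As $|f_1|=2n-2<|e_{-1}|$, it vanishes modulo $p$. But on $O_{1,3}$ we have $\theta_2=v\prod_{i>1}(x_i^2-v^2)$, which is nonzero modulo $p$. This contradiction shows that $c=\pm1$.

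The map to $\cH$ from the module with the stated presentation is thus an isomorphism modulo $v$, by the presentation of $B$. Since $\cH$ has no $v$-torsion, it is an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{ringthm} for $L_1\R P^{2n}$]
The relations of Proposition \ref{thetaprop} are linearly independent over any $\Z[\bx,v]$-algebra without $\Z[v]$-torsion, as one sees from the last nonzero coefficient. So Lemma \ref{basechangelemma} applies to $S^1\times\T$, with $S^1\subset T$ the diagonal, and to $\T$. For the first group, the proof of Corollary \ref{dcor} identifies the cohomology ring with $\Theta_n$, with $\Z[v]$-basis $x^i\theta_k$, $0\leq i<n$. For the second we then get $\Theta_n/(x)$.

In $\Theta_n/(x)$ the relations reduce modulo $2$ to the linearly independent relations $v^n\theta_k=0$. So there is no $2$-torsion. After inverting $2$ we can eliminate $\theta_{2l+1}$, leaving
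$$\pm(2l+1)^{2n}v^{2n}\theta_{2l}=8(l+1)v\,\theta_{2l+2}.$$
Rescaling the generators by units turns this into \eqref{twistedeq} with $N=2n$. So Theorem \ref{mainthm}(5) for $r=2n$ follows from the case $r=4n-1$.
\end{proof}

\subsection{Contractible loops}

We return to the notation $u$ and work modulo $2$ at first. Let $G=O(1)\times T$ act on $\R\oplus\C^n$, let $y$ generate $H^1(BO(1);\F_2)$, and put $\cE=H^*_{G\times\T}(LS;\F_2)$. The antipodal subgroup $\{\pm1\}\subset G$ acts freely, with $LS/\{\pm1\}=L_0\R P^{2n}$. The quotient $(G/\{\pm1\})\times\T$ is a torus, whose classifying space has cohomology
$$P=\F_2[\bar x_1,\dots,\bar x_n,u],\qquad \bar x_i=x_i+y^2.$$

For $f\in LS$ and $\mu\in\cM_k$, record the Fourier coefficients of the $\C^n$-component of $f\mu$ at $0,\dots,k-1$, and those of the $\R$-component at $0,\dots,\lfloor k/2\rfloor$. They do not all vanish. The target is the sum of the sign representation of $O(1)$ and a complex representation. Lemma \ref{divisionlemma} gives classes $\xi_k\in\cE$ for $k\geq1$, and we put $\xi_0=y$. They satisfy
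$$|\xi_{2l}|=2l(2n-1)+1,\qquad|\xi_{2l+1}|=(2l+1)(2n-1),\qquad Sq^1\xi_k=y\xi_k.$$

Let $O_*$ be the orbit of constant loops at the two poles. Its cohomology $\F_2[\bx,u]$ is even, so every $\xi_k$ vanishes on it. Put $h_l=\prod_{a=1}^l(y^2+au)$. For $j\geq0$, the orbit $O_{i,j}$ has cohomology $\F_2[y,\bx,u]/(x_i+ju)$, and
\begin{equation}\label{xieq}
\xi_k|_{O_{i,j}}=\binom jk\,y\,h_{\lfloor k/2\rfloor}\prod_{i'\neq i}\prod_{a=0}^{k-1}(x_{i'}+au).
\end{equation}
Indeed, the $\R$-component vanishes on this orbit, and Lemma \ref{divisionlemma}(2) gives the factor $yh_{\lfloor k/2\rfloor}$. The remaining factor is the reduction of an integral $T\times\T$-equivariant class, which is computed by Lemma \ref{divisionlemma}(1).

\begin{proposition}\label{xiprop}
The classes $1$ and $y^i\xi_k$ ($0\leq i<2n$, $k\geq0$) are a $P$-basis of $\cE$. A class of $\cE$ is determined by its restrictions to $O_*$ and to the $O_{i,j}$ with $j\geq0$.
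\end{proposition}

\begin{proof}
Suppose that $g+\sum f_k\xi_k$ vanishes on these orbits, where $g\in P$ and each $f_k\in P[y]$ has degree less than $2n$ in $y$. Restriction to $O_*$ gives $g=0$. Let $k$ be least with $f_k\neq0$. By \eqref{xieq}, restriction to $O_{i,k}$ shows that $x_i+ku=y^2+\bar x_i+ku$ divides $f_k$. These $n$ factors are distinct primes, so $f_k$ has degree at least $2n$ in $y$, a contradiction. Thus the listed classes are independent over $P$, even after restriction to the orbits.

For the round metric, the energy on $L_0\R P^{2n}$ is a Morse--Bott function \cite{ziller}. Its critical manifolds are $\R P^{2n}$, of index $0$, and for each $l\geq0$ a copy of the unit tangent bundle, of index $(2l+1)(2n-1)$. Since $w_{2n}(\R P^{2n})\neq0$, the mod $2$ cohomology of this bundle has dimension one in each degree from $0$ to $4n-1$. The degrees contributed by $\R P^{2n}$ are those of $1$ and the $y^i\xi_0$. The degrees contributed by the $l$-th copy are those of the $y^i\xi_{2l+1}$ and $y^i\xi_{2l+2}$. By the Morse inequalities and the Serre spectral sequence $P\otimes H^*(L_0\R P^{2n};\F_2)\Rightarrow\cE$, in each degree $\cE$ is no larger than the free $P$-module on the listed classes. So they span.
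\end{proof}

\begin{proof}[Proof of Theorems \ref{mainthm} and \ref{ringthm} for $L_0\R P^{2n}$]
Write the integral cohomology as $R\oplus I$, where $I$ is the kernel of restriction to a constant loop.

We first show that $I[\frac12]=0$. In the Serre spectral sequence of $LS\to S$ one has the classical differential $t^{[l]}\mapsto\pm2w\sigma t^{[l-1]}$, where $w$ now generates $H^{2n}(S)$. With $2$ inverted, the survivors of positive degree are $\sigma t^{[l]}$ and $wt^{[l]}$. The antipodal map is homotopic to a reflection, which negates $\sigma$ and $w$ and fixes $t$. So there are no invariants of positive degree, and $L_0\R P^{2n}$ is $\Z[\frac12]$-acyclic.

By Proposition \ref{xiprop} and the Gysin sequences, $H^*_\T(L_0\R P^{2n};\F_2)=\cE/(\bar x_1,\dots,\bar x_n)$. This ring is free over $\F_2[u]$ on $1$ and the $y^i\xi_k$. In it every $x_i$ equals $x:=y^2$. Since $Sq^1(y^i\xi_k)=(i+1)y^{i+1}\xi_k$, its $Sq^1$-homology is $\F_2[u]$. Hence $2I=0$, and reduction modulo $2$ identifies $I$ with the image of $Sq^1$. This image is free over $\F_2[u]$ on
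$$x^i\eta_k\quad(0\leq i<n,\ k\geq0),\qquad\text{where }\eta_k=y\xi_k.$$
Counting degrees proves Theorem \ref{mainthm}(4).

For the products, put $\psi(z)=z(z+u)$, and let $\Phi$ be the $(n-1)$-st elementary symmetric function of $\psi(x_1),\dots,\psi(x_n)$. Since $\psi(x_i)=0$ on $O_{i,j}$, the class $\xi_{2k}$ restricts there to $\binom{j}{2k}yh_k\Phi^k$. Let $k\vee l$ and $k\wedge l$ be the union and intersection of binary digits. Lucas' theorem gives $\binom jk\binom jl\equiv\binom j{k\vee l}$, and $h_kh_l=h_{k\vee l}h_{k\wedge l}$. The following identities therefore hold on every orbit, and hence in $\cE$:
$$u\xi_{2l+1}=\xi_{2l}\prod_ix_i,\qquad\xi_{2l+1}\prod_i(x_i+u)=0,\qquad\xi_{2k}\xi_{2l}=y\,h_{k\wedge l}\,\Phi^{k\wedge l}\,\xi_{2(k\vee l)}.$$
Now set $x_i=x$, so that $\Phi=n\psi(x)^{n-1}$. The first two identities give $u\eta_{2l+1}=x^n\eta_{2l}$ and $\psi(x)^n\eta_{2l}=0$. For $c>0$ the polynomial $xh_c\Phi^c$ is divisible by $\psi(x)^n$. Since $\binom{k+l}k$ is odd exactly when $k\wedge l=0$, the third identity gives
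$$\eta_{2k}\eta_{2l}=\binom{k+l}{k}\,x\,\eta_{2k+2l}.$$
The assignments $\eta_{2l}\mapsto xt^{[l]}$ and $\eta_{2l+1}\mapsto u^{-1}x^{n+1}t^{[l]}$ now give the isomorphism of Theorem \ref{ringthm}(4).
\end{proof}

\section{Connes' spectral sequence for a truncated polynomial algebra}\label{connessection}

Let $M$ be as in Theorem \ref{mainthm}(1), and put $A=\Z[x]/(x^N)$. We use two known results.

The first is Jones' theorem \cite{jones}: as an $R$-module, $H^*_\T(LM)$ is the negative cyclic homology of the cochain algebra $C^*(M)$. The comparison map underlying it is defined over $\Z$ \cite{ung}. It is a quasi-isomorphism over every prime field, and here both sides have homology of finite type, so it is one over $\Z$.

The second concerns the Hochschild complex of $A$, which splits as a mixed complex according to the total weight $m$ in $x$. The weight $0$ part has homology $\Z$.

\begin{lemma}[\cite{bach}; see {\cite[\S3]{speirs}}]\label{hhlemma}
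Let $m\geq1$ and $k=\lfloor(m-1)/N\rfloor$. If $N\nmid m$, the weight $m$ Hochschild homology of $A$ is $\Z$ in Hochschild degrees $2k$ and $2k+1$, and Connes' operator between these groups is multiplication by $\pm m$. If $N\mid m$, it is $\Z/N$ in Hochschild degree $2k+1$. All other groups of weight $m$ vanish.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{mainthm}(1) and \ref{ringthm}(1)]
Choose an ordered simplicial complex of dimension $(N-1)d$ homotopy equivalent to $M$, and a simplicial cocycle representing $x$. Its $N$-th power is zero for dimension reasons. It therefore defines a quasi-isomorphism of algebras from $A$ to the simplicial cochains, and we may replace $C^*(M)$ by $A$.

Since $d$ is even, the grading of $x$ introduces no signs. A class of weight $m$ and Hochschild degree $j$ has cohomological degree $dm-j$. Consider Connes' spectral sequence in weight $m\geq1$, whose first differential is $u$ times Connes' operator. By Lemma \ref{hhlemma}, its $E_2$ term is $\Sigma^{a_m}R/(mu)$ if $N\nmid m$, and $\Sigma^{a_m}R/(N)$ if $N\mid m$. This lies in odd degrees, so the spectral sequence collapses. Each total degree occurs in only one filtration, so there are no extension problems. As $a_m\to\infty$, summing over $m$ gives Theorem \ref{mainthm}(1).

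The even part of $H^*_\T(LM)$ is thus $R$, and it restricts injectively to a constant loop. Odd classes restrict to zero there, so their products vanish.
\end{proof}

\section{Products and operations for complex projective space}\label{cpsection}

\begin{proof}[Proof of Theorem \ref{cpthm}]
Let $S=S(\C^N)$. The map $LS\to L\C P^{N-1}$ is a principal $LS^1$-bundle. The loops $z\mapsto\lambda z^j$ form a $\T$-invariant subgroup of $LS^1$ whose inclusion is a homotopy equivalence. Hence $(L\C P^{N-1})_{h\T}$ is equivalent to the Borel construction of $LS$ for the group $(S^1\times\T)\rtimes\Z$. It therefore fibres over $B\Z=S^1$, with fibre $LS_{h(S^1\times\T)}$.

By Corollary \ref{dcor}, the fibre has cohomology $D_N$, which is even and torsion-free. A generator of $\Z$ acts on $S^1\times\T$ by $(\lambda,\zeta)\mapsto(\lambda\zeta,\zeta)$. So the monodromy fixes $u$ and sends $x$ to $x+u$. Being a ring automorphism of $D_N\subset\Q[x,u^{\pm1}]$, it equals $\tau$. The exact sequence of the theorem is the mod $p$ Wang sequence.

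The map $\delta$ is the composite of a suspension isomorphism and a map induced by a map of pairs. So it commutes with $\cP$, and it is linear over the cohomology of the total space, which acts on $D_N/p$ by restriction. Odd classes restrict to zero on the fibre, and this gives (1). The formula for $\cP(\gamma_k)$ is Lemma \ref{divisionlemma}(3), because $q(W_k)=(1+u^{p-1})^{k-\lfloor k/p\rfloor}$. Finally, the cochain complex of the total space is the homotopy fibre of the monodromy minus the identity. Comparing the integral and mod $p$ Wang sequences shows that odd classes lift to integral classes, and gives the formula in (3).
\end{proof}

Put $\phi=x^p-u^{p-1}x$. Call a pair $(i,k)$ with $0\leq i<N$ and $k\geq0$ \emph{admissible} if $i>0$, or $k=0$, or $p\mid N$.

\begin{corollary}\label{evencor}
Inside $D_N/p$, the ring $H^{\rm even}_\T(L\C P^{N-1};\F_p)$ is free over $\F_p[u]$ on the classes
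$$u^{-\lfloor pi/N\rfloor}\,\phi^i\gamma_{pk},\qquad(i,k)\text{ admissible}.$$
For admissible $(i,k)$ and $(j,l)$,
$$\phi^i\gamma_{pk}\cdot\phi^j\gamma_{pl}=\binom{k+l}{k}\phi^{i+j}\gamma_{p(k+l)},$$
and this is zero if $i+j\geq N$.
\end{corollary}

\begin{proof}
Modulo $p$, the polynomial $\phi$ is $\tau$-invariant, and \eqref{taueq} gives $(\tau-1)\gamma_{pk}=Nx^{N-1}\tau\gamma_{pk-1}$ for $k>0$. Also $x^N\tau\gamma_{pk-1}=pku\gamma_{pk}=0$, and $x$ divides $\phi$. So $\phi^i\gamma_{pk}$ is invariant when $(i,k)$ is admissible.

For $m=cN+r$ with $0\leq r<N$, put $b_m=x^r\gamma_c$. This basis element of $D_N$ has degree $m$ in $x$. Its cohomological degree $2(m-\lfloor m/N\rfloor)$ is nondecreasing in $m$. Now let $m=p(kN+i)$ and $\epsilon=\lfloor pi/N\rfloor$, so that $\epsilon<p$. Then $\phi^i\gamma_{pk}$ has cohomological degree $|b_m|+2\epsilon$ and is a combination of the $b_{m'}$ with $m'\leq m$. It is therefore divisible by $u^\epsilon$. The coefficient of $b_m$ in the quotient is $(pk+\epsilon)!/(pk)!$, which is prime to $p$. So the listed classes exist, are invariant, and are independent over $\F_p[u]$.

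By Theorem \ref{mainthm}(1) and the universal coefficient theorem, the even cohomology has the Poincar\'e series of a free $\F_p[u]$-module on generators of degrees $|b_m|$. Here $m$ runs over $0$, the multiples of $p$ not divisible by $N$, and also the multiples of $N$ if $p\mid N$. These are exactly the numbers $p(kN+i)$ with $(i,k)$ admissible. So the listed classes are a basis.

In $D_N$ we have $\gamma_a\cdot\tau^a\gamma_b=\binom{a+b}{a}\gamma_{a+b}$. The product formula follows from this, the invariance of $\phi^j\gamma_{pl}$, and Lucas' theorem. Finally, $\phi^N\gamma_{pk}=(pk+1)\cdots(pk+p)\,u^p\gamma_{pk+p}=0$ modulo $p$.
\end{proof}

\end{document}
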